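\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Cc}{\mathfrak C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Symmetries of Lagrangian fibrations from flows]{Symmetries of Lagrangian fibrations from Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casta\~no-Bernard, Matessi and
Solomon on fiber-preserving anti-symplectic involutions of singular
Lagrangian torus fibrations, and of its companion for symplectomorphisms.
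Near a critical point, the involution is a linear map followed by a
Hamiltonian flow. Where the fibration is only piecewise smooth, the
involution is smooth by Gronwall's inequality. The argument uses no
classification of singular or stitched fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of result}
Let $(X,\omega)$ be a symplectic manifold of dimension $2n$. By a
\emph{Lagrangian fibration} we mean a continuous map $f:X\to B$ to an
$n$-manifold such that every fiber $X_b=f^{-1}(b)$ is a Lagrangian
submanifold outside a closed nowhere dense subset. Given a section $\sigma$,
an \emph{inversion} of $(f,\sigma)$ is a smooth map $\phi:X\to X$ with
\begin{equation}\label{eq:inv}
\phi^*\omega=-\omega,\qquad f\circ\phi=f,\qquad \phi\circ\sigma=\sigma .
\end{equation}

Casta\~no-Bernard and Matessi \cite{CM} built a class $\CC$ of Lagrangian
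fibrations with $n=2,3$. Among the total spaces are the K3 surface and a
manifold homeomorphic to the quintic threefold. Together with Solomon
\cite{CMS}, they singled out a class $\Cc$ of Lagrangian sections and proved
the two theorems below. The classes are recalled in Sections~\ref{sec:C}
and~\ref{sec:Cc}. Our purpose is to give simpler proofs.

\begin{thm}\label{thm:main}
Suppose $f:X\to B$ belongs to $\CC$. For any Lagrangian section $\sigma$, the
pair $(f,\sigma)$ has at most one inversion, and an inversion is necessarily an
involution. If $\sigma$ belongs to $\Cc$, the inversion exists.
\end{thm}

\begin{thm}\label{thm:tr}
Suppose $f:X\to B$ belongs to $\CC$. For any Lagrangian sections
$\sigma_0,\sigma_1$, at most one symplectomorphism $t$ of $X$ satisfies
$f\circ t=f$ and $t\circ\sigma_0=\sigma_1$. If both sections belong to $\Cc$,
such a $t$ exists.
\end{thm}

\subsection{Earlier work}
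In \cite{CMS} these two symmetries are proposed as the mirrors of duality and
of tensoring with a line bundle. Theorem~\ref{thm:main} has since been applied
to the Floer cohomology of the fibers \cite{So}, and the topology of the fixed
locus has been studied in \cite{AP}. In dimension four, translations as in
Theorem~\ref{thm:tr} are also constructed in \cite{HK}, and the group law near
a nodal fiber is studied in \cite{ABN}.

The only proof of Theorem~\ref{thm:main} known to us is the original one. It
treats three smooth local models in turn, presenting a neighborhood of the
whole singular fiber by means of the semi-global classification \cite{VN,CB}.
For the fourth model, which is piecewise smooth, it uses the classification of
stitched fibrations \cite{CMst,CM} and a symmetric refinement of the theorem
that realizes their invariants. This is done once for tori and again for
cylinders. It then retraces the gluing of $X$ to obtain the involution for one
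section, and reaches the others through Theorem~\ref{thm:tr}.

We replace these steps by Propositions~\ref{prop:smooth} and~\ref{prop:seam}.
No result of \cite{CMS} is assumed, but several ideas are kept from it:
patching by uniqueness, the use of complex conjugation in the explicit models,
and the observation that a parity condition on the invariants of a stitched
fibration governs the involution and survives cutting off. The description of
the regular locus by flows is classical \cite{Du,Gr}. Writing a local
automorphism near a singularity as a linear map composed with a Hamiltonian
flow is also a known device; see Miranda and Zung \cite{MZ} for nondegenerate
singularities.

\subsection{Idea of proof}\label{sec:idea}
We begin with the standard facts about flows. Suppose that $f$ is a smooth
proper Lagrangian fibration whose set $X^\#$ of regular points is dense. Put
$X_b^\#=X_b\cap X^\#$. For a function $h$ on an open set $V\subset B$, let
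$T_h$ be the time-one Hamiltonian flow of $h\circ f$. It is a fiber-preserving
symplectomorphism of all of $f^{-1}(V)$, critical points included. These flows
commute, and $T_h|_{X_b}$ depends only on $\xi=dh_b$. So $\xi\cdot x=T_h(x)$
defines an action of $T_b^*B$ on $X_b$. The orbit of a regular point is an open
subset of $X_b^\#$.

\begin{prop}[\cite{Du}]\label{prop:E}
For a smooth Lagrangian section $\sigma$, the map
\[
E_\sigma:T^*B\to X^\#,\qquad E_\sigma(b,\xi)=\xi\cdot\sigma(b),
\]
is a local symplectomorphism. Its image contains every connected $X_b^\#$.
\end{prop}

\begin{proof}
Along the zero section, $dE_\sigma$ is symplectic by Hamilton's equations,
because $\sigma$ and the fibers are Lagrangian. (This fixes the sign of the
form on $T^*B$.) Since $E_\sigma$ intertwines translation by $dh$ with $T_h$,
it is symplectic everywhere. A connected $X_b^\#$ is a single orbit, as orbits
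are open.
\end{proof}

\begin{cor}\label{cor:tr}
If $X_b^\#$ is connected and $\tau,\tau'$ are smooth Lagrangian sections near
$b$, then $\tau'=T_h\circ\tau$ near $b$ for some function $h$.
\end{cor}

\begin{proof}
Compose $\tau'$ with a local inverse of $E_\tau$ defined near $\tau'(b)$. The
result is a Lagrangian section of $T^*B$, so it equals some $dh$ near $b$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $U\subset X$ be open, and let $\psi,\psi':U\to X$ be smooth
fiber-preserving maps, both symplectic or both anti-symplectic. If
$U\cap X_b^\#$ is connected and the maps agree at one of its points, they agree
on all of it.
\end{lem}

\begin{proof}
Both maps multiply the Hamiltonian vector field of $h\circ f$ by the same sign.
Hence $\psi(\xi\cdot x)=(\pm\xi)\cdot\psi(x)$ for small $\xi$, and likewise for
$\psi'$. So the subset of $U\cap X_b^\#$ where they agree is open as well as
closed.
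\end{proof}

Every fibration in this paper, smooth or not, is a smooth torus bundle over an
open subset of $B$ with dense preimage. For such fibrations we have the
following.

\begin{cor}\label{cor:unique}
Two smooth fiber-preserving maps $X\to X$, both symplectic or both
anti-symplectic, are equal if they agree on a section. In particular,
inversions are unique, they are involutions, and inversions over the members of
an open cover of $B$ patch together.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:rigid} to the torus bundle and use density. To see that an
inversion $\phi$ is an involution, compare $\phi^2$ with the identity.
\end{proof}

The inversion can only be $\xi\cdot\sigma(b)\mapsto(-\xi)\cdot\sigma(b)$, so
the whole question is whether this map extends smoothly. Near a critical point
there is an evident linear anti-symplectic symmetry $\kappa$. We show that the
inversion equals $T_h\circ\kappa$ there, which is visibly smooth. Along a
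hypersurface where two smooth fibrations $f^+$ and $f^-$ meet, we show that it
suffices for the inversion of $f^+$ to preserve $f^-$ to infinite order. This
condition can be read off from the definition of $\CC$.

\section{Lagrangian fibrations}\label{sec:fib}

The class $\CC$ is defined by the construction of \cite{CM}, carried out with
the choice of section made in \cite{CMS}. This section recalls what the
construction produces. We need nothing else from those papers.

\subsection{Smooth models}
For $2\le k\le n$, define $F_k:\C^k\times\C^{n-k}\to\R^n$ by
\[
F_k(z,w)=\bigl(\im(z_1\cdots z_k),\ |z_1|^2-|z_2|^2,\ \dots,\
|z_1|^2-|z_k|^2,\ \re w\bigr).
\]
This is the fibration of Harvey and Lawson \cite{HL} times a linear one.

\begin{defi}\label{def:HL}
A smooth proper Lagrangian fibration is of \emph{Harvey--Lawson type} if
\begin{itemize}
\item[(i)] each $X_b^\#$ is connected and dense in $X_b$;
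\item[(ii)] the germ of $f$ at each critical point is the germ of some $F_k$ at
the origin, in suitable Darboux coordinates on $X$ and coordinates on $B$.
\end{itemize}
\end{defi}

Smooth Lagrangian torus bundles are of this type. So are the three smooth
singular models of \cite[\S\S3--4]{CM}, in which the regular part of a singular
fiber is $\R\times T^{n-1}$. The \emph{focus-focus} and \emph{generic-singular}
models have $k=2$, with $n=2$ and $n=3$ respectively. The \emph{positive} model
has $k=n=3$ at its vertex and is generic-singular along its edges. The
focus-focus singularity is often written as $\zeta_1\bar\zeta_2$, with
symplectic form $\re(d\bar\zeta_2\wedge d\zeta_1)$. The substitution
$\zeta_1=(z_1+\bar z_2)/\sqrt2$, $\zeta_2=i(z_1-\bar z_2)/\sqrt2$ turns it into
$F_2$, up to a linear map of the base.

\subsection{Stitched fibrations}\label{sec:st}
Let $\mu$ be a smooth function on a symplectic $6$-manifold, and put
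$Z=\mu^{-1}(0)$. A \emph{stitched triple} $(f^+,f^-,L)$ consists of
\begin{itemize}
\item two $\R^3$-valued fibrations $f^\pm$ of Harvey--Lawson type, defined near
$Z$, which have first component $\mu$ and coincide on $Z$;
\item a Lagrangian submanifold $L$ which, near $Z$, is the image of a smooth
section $\sigma^+$ of $f^+$ and of a smooth section $\sigma^-$ of $f^-$.
\end{itemize}
Its \emph{stitched fibration} equals $f^\pm$ on $\{\pm\mu\ge0\}$ and has
section $L$. We regard all of these as germs along $Z$.

Let $E(b,y)$, with $y\in\R^3$, be the map of Proposition~\ref{prop:E} for
$(f^+,\sigma^+)$, and put $u=f^-\circ E$. Then $u_1=b_1$, and $u=b$ when
$b_1=0$. So near $\{b_1=0\}$ the equation $c=u(b,y)$ can be solved for
$b=\beta(c,y)$. This presents the fibers of $f^-$ as graphs over those of
$f^+$. Write the Taylor series of $\beta$ in $c_1$ as
\begin{equation}\label{eq:ell}
\beta(c,y)\sim c+\sum_{j\ge1}\ell_j(c_2,c_3,y)\,c_1^j .
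\end{equation}
The fiberwise $1$-forms $\langle\ell_j,dy\rangle$ are the invariants of
\cite[\S6]{CM}.

Let $K\subset Z$ be a closed set that contains the critical points in $Z$,
misses $L$, and has connected complement in each fiber. Let
$\Omega\subset\{b_1=0\}$ be the union of the components of $E^{-1}(Z-K)$ that
meet $\{y=0\}$. Since $E(b,\cdot)$ is a covering of the regular part of the
fiber, $E(\Omega)=Z-K$.

\begin{defi}\label{def:cut}
A stitched triple $(f^+,\tilde f^-,L)$ is a \emph{cut-off} of $(f^+,f^-,L)$
\emph{away from $K$} if $\tilde f^-=f^-$ near $K$ and its coefficients satisfy
\begin{equation}\label{eq:cut}
\tilde\ell_j=\rho\,\ell_j+a_j\quad\text{on }\Omega,
\end{equation}
where $\rho$ and the $a_j$ depend only on $(c_2,c_3)$.
\end{defi}

\subsection{Negative fibration}\label{sec:neg}
The fourth model starts from the map
\begin{equation}\label{eq:neg}
f(z)=\bigl(\mu,\ \Log\Phi(\gamma,z_3)\bigr),\qquad
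\mu=\frac{|z_1|^2-|z_2|^2}{2},\quad
\gamma=\frac{z_1z_2}{\max(|z_1|,|z_2|)},
\end{equation}
on the open subset of $\C^3$ where the logarithms are defined. Here
$\Log(v_1,v_2)=(\log|v_1|,\log|v_2|)$, and $\gamma=0$ when $z_1=z_2=0$. The
symplectomorphism $\Phi$ of $\C^2$ is chosen so that the discriminant is an
amoeba in $\{b_1=0\}$ with three thin legs \cite[\S5]{CM}. It is composed of
real affine maps and time-one flows of Hamiltonians $\chi\im P$. In these, $P$
is a polynomial in $v,\bar v$ with real coefficients, and $\chi$ is a bump
function of moduli $|v_i-r_i|$ with $r_i\in\R$. For example, the horizontal leg
is made thin by $\frac\pi4\chi(|v_1|^2+|v_2|^2)\im(v_1\bar v_2)$.

Two components of the real locus are sections of \eqref{eq:neg}. As in
\cite[\S3.4]{CMS}, one of them is chosen as $L$. The fibration is then modified
in three steps \cite[Lemmas 7.4, 7.6 and 7.12]{CM}, shrinking the base when
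necessary.

\begin{itemize}
\item[(I)] Near the critical set over the thin legs, the denominator of
$\gamma$ is replaced by another positive function of moduli, so that $f$
becomes smooth there. On the horizontal leg it is a function of $|z_1z_2|$,
$\mu$ and $|z_3|$, and the other two legs are analogous. The section $L$ is
unchanged.
\item[(II)] Around each thin leg the result is the stitched fibration of a
triple with $f^\pm$ generic-singular. It is replaced by a cut-off away from
$K$. Here $K$ is a tube around the critical set, given by inequalities on
moduli, inside the region made smooth in (I).
\item[(III)] Around each component of the complement of the discriminant in
$\{b_1=0\}$, the result is the stitched fibration of a triple with $f^\pm$
torus bundles. It is replaced by a cut-off with $K=\varnothing$.
\end{itemize}

In (II) and (III), the new pieces are glued to the old by symplectomorphisms
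that match fibers and sections. So, locally on the base, the fibration and
section produced by either step are isomorphic to the previous ones, to one of
the cut-offs, or to a smooth torus bundle with a smooth Lagrangian section.

The outcome is the \emph{negative fibration} $f_{\rm neg}$ with its section
$\sigma_{\rm neg}$. In suitable coordinates on the base, it is smooth except
over a closed $2$-disk. The construction involves choices, notably that of a
map $\tilde f^-$ with the Taylor coefficients \eqref{eq:cut}. We do not require
this map to have any symmetry.

\subsection{The class $\CC$}\label{sec:C}
The members of $\CC$ are the fibrations obtained in \cite{CM} by compactifying
a Lagrangian torus bundle with the four models. By the main theorem of
\cite{CM}, the base of such an $f$ contains finitely many disjoint closed
$2$-disks $D_p$, one for each negative vertex $p$, such that
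\begin{itemize}
\item[(a)] near each point of $B-\bigcup_pD_p$, the fibration is a smooth torus
bundle or one of the three smooth models, and so is of Harvey--Lawson type;
\item[(b)] over a neighborhood $B_p$ of $D_p$, it is identified with a negative
fibration.
\end{itemize}
When $n=2$ there are no disks. Lagrangian sections are understood to be smooth
wherever $f$ is smooth.

\section{Local existence of involutions}

\subsection{Smooth fibrations}

\begin{prop}\label{prop:smooth}
If $f$ is of Harvey--Lawson type and $\sigma$ is any Lagrangian section, then
$(f,\sigma)$ has an inversion.
\end{prop}

\begin{proof}
Define $\phi$ on $X^\#$ by $\phi(\xi\cdot\sigma(b))=(-\xi)\cdot\sigma(b)$. This
is unambiguous because the stabilizer of $\sigma(b)$ is a subgroup of $T_b^*B$.
By Proposition~\ref{prop:E}, $\phi$ is defined and smooth on all of $X^\#$ and
satisfies \eqref{eq:inv}. Since $X^\#$ is dense, it is enough to extend $\phi$
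smoothly near each critical point $x$.

Take coordinates centered at $x$ in which $f=F_k$, and put
\[
U=\{|z|<\epsilon,\ |w|<\epsilon\},\qquad
\kappa(z,w)=(-\bar z_1,\bar z_2,\dots,\bar z_k,\bar w).
\]
The map $\kappa:U\to U$ is anti-symplectic and preserves $f$.

Each $U\cap X_b$ is connected. Indeed, its $w$-factor is convex. For the
$z$-factor, consider $s=\re(z_1\cdots z_k)$ on a fiber of $F_k$. There the
differences $|z_1|^2-|z_i|^2$ and $\im(z_1\cdots z_k)$ are fixed, so every
$|z_i|$ is an increasing function of $|s|$. Thus $s$ maps the $z$-factor of the
fiber properly onto $\R$, and each level set is one orbit of the connected
group of diagonal matrices in $SU(k)$. The condition $|z|<\epsilon$ defines the
preimage of an interval, which is therefore connected.

For small $\delta>0$, the point $z=(\delta,\dots,\delta)$, $w=0$ is a regular
point of $U$ in the fiber of $x$. Choose a local Lagrangian section $\tau$
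through it, with values in $U$. Both $\kappa\circ\tau$ and $\phi\circ\tau$ are
Lagrangian sections. By Corollary~\ref{cor:tr} there is a function $h$ on a
neighborhood $V$ of $f(x)$ with
$\phi\circ\tau=T_h\circ\kappa\circ\tau$. Lemma~\ref{lem:rigid} now gives
\[
\phi=T_h\circ\kappa
\]
on $U\cap X_b$ for every regular value $b\in V$. By density this holds on
$U\cap f^{-1}(V)\cap X^\#$. The right side is smooth on all of
$U\cap f^{-1}(V)$.
\end{proof}

\subsection{Involutions of stitched fibrations}
For smooth maps $g,g'$, we write $g\equiv g'$ on a set $S$ if they have the same
Taylor series at each point of $S$. This relation passes to the closure of $S$.

\begin{prop}\label{prop:seam}
Let $(f^+,f^-,L)$ be a stitched triple, and let $\phi^\pm$ be the inversions of
$(f^\pm,\sigma^\pm)$ given by Proposition~\ref{prop:smooth}. The stitched
fibration has an inversion if and only if
\begin{equation}\label{eq:crit}
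f^-\circ\phi^+\equiv f^-\quad\text{on }Z .
\end{equation}
In that case the inversion agrees with $\phi^+$ on $Z$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:unique}, an inversion must equal $\phi^\pm$ on
$\{\pm\mu>0\}$. Both of these sets have $Z$ in their closure, since $d\mu\neq0$
on a dense subset of $Z$. So an inversion exists exactly when $\phi^+$ and
$\phi^-$ patch smoothly, that is, when $\phi^+\equiv\phi^-$ on $Z$. If they do,
then $f^-\circ\phi^+\equiv f^-\circ\phi^-=f^-$ on $Z$.

Conversely, assume \eqref{eq:crit}. For $y\in\R^3$, let $A_y$ and $A'_y$ be the
time-one flows of the Hamiltonians $\langle y,f^-\rangle$ and
$\langle y,f^-\circ\phi^+\rangle$. Since $\phi^+$ is an anti-symplectic
involution, $\phi^+\circ A_y=A'_{-y}\circ\phi^+$. Moreover $\phi^+$ fixes $L$
pointwise. So for $(c,y)$ near $\{c_1=0\}$,
\[
\phi^+\bigl(A_y\sigma^-(c)\bigr)=A'_{-y}\sigma^-(c),\qquad
\phi^-\bigl(A_y\sigma^-(c)\bigr)=A_{-y}\sigma^-(c).
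\]
The right sides are the endpoints of two trajectories with the same initial
point. The second trajectory lies in $Z$ when $c_1=0$, so in general it stays
within $O(|c_1|)$ of $Z$. By \eqref{eq:crit}, the two vector fields differ along
it by $O(|c_1|^N)$ for every $N$. By Gronwall's inequality the endpoints also
differ by $O(|c_1|^N)$, locally uniformly in $(c,y)$. Thus the right sides have
the same Taylor series along $\{c_1=0\}$.

By Proposition~\ref{prop:E}, the map $(c,y)\mapsto A_y\sigma^-(c)$ is a local
diffeomorphism taking $\{c_1=0\}$ onto a dense subset of $Z$. Hence
$\phi^+\equiv\phi^-$ on $Z$.
\end{proof}

\begin{cor}\label{cor:cut}
If a stitched fibration has an inversion that preserves $K$, then every cut-off
away from $K$ has an inversion.
\end{cor}

\begin{proof}
The cut-off has the same $f^+$ and $L$, hence the same $\phi^+$. We know
\eqref{eq:crit} for $f^-$ and must check it for $\tilde f^-$. On $K$ this is
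immediate, as $\phi^+(K)=K$ and $\tilde f^-=f^-$ near $K$.

Next, $\phi^+(E(b,y))=E(b,-y)$. So $\Omega$ is invariant under $y\mapsto-y$,
and on $Z-K=E(\Omega)$ condition \eqref{eq:crit} reads $u(b,-y)\equiv u(b,y)$.
The maps $u(\cdot,y)$ and $\beta(\cdot,y)$ are mutually inverse, so this is
equivalent to $\beta(c,-y)\equiv\beta(c,y)$ on $\Omega$. By \eqref{eq:ell}, it
says that every $\ell_j$ is an even function of $y$ on $\Omega$. If the $\ell_j$
are even, then so are the $\tilde\ell_j=\rho\,\ell_j+a_j$.
\end{proof}

\subsection{Negative fibration}

\begin{prop}\label{prop:neg}
The pair $(f_{\rm neg},\sigma_{\rm neg})$ has an inversion.
\end{prop}

\begin{proof}
Complex conjugation on $\C^2$ changes the sign of the symplectic form and of
each Hamiltonian $\chi\im P$. So it commutes with their flows, and therefore
with $\Phi$. Conjugation on $\C^3$ preserves $\mu$ and the denominator of
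$\gamma$, both before and after step (I), and so it sends $(\gamma,z_3)$ to
$(\bar\gamma,\bar z_3)$. It follows that it preserves $f$. It also fixes
$L\subset\R^3$. Thus conjugation is an inversion after step (I), and it
preserves the tubes $K$ of step (II).

Steps (II) and (III) each preserve the existence of an inversion. The old
pieces keep theirs, the cut-offs have one by Corollary~\ref{cor:cut}, and smooth
torus bundles have one by Proposition~\ref{prop:smooth}. These patch by
Corollary~\ref{cor:unique}.
\end{proof}

\section{Global existence}

\subsection{The class $\Cc$}\label{sec:Cc}
Let $f$ belong to $\CC$, and fix the neighborhoods and identifications in (b) of
Section~\ref{sec:C}. Following \cite[\S4.1]{CMS}, a Lagrangian section that
avoids the critical set belongs to $\Cc$ if it coincides with $\sigma_{\rm neg}$
over each $B_p$.

\subsection{Proof of Theorem~\ref{thm:tr}}
Uniqueness is Corollary~\ref{cor:unique}. Let $\sigma_0,\sigma_1\in\Cc$. Over
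each $B_p$ they coincide, and we take the identity. Near a point outside the
disks $D_p$, we take the map $T_h$ of Corollary~\ref{cor:tr}. These
symplectomorphisms agree on overlaps by Corollary~\ref{cor:unique}, so they
define $t$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:unique}, an inversion is unique and is an involution,
whatever the section. Let $\sigma\in\Cc$. An inversion exists over each $B_p$ by
Proposition~\ref{prop:neg}, and near each point outside the disks $D_p$ by
Proposition~\ref{prop:smooth}. These patch by Corollary~\ref{cor:unique}. \qed

\begin{rem}
The same proof shows that an arbitrary Lagrangian section has an inversion if
and only if it has one over a neighborhood of each $D_p$. So both theorems still
hold if $\Cc$ is defined using any other negative model and any section fixed by
a fiber-preserving anti-symplectic involution of that model. They also hold in
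every dimension, and for all Lagrangian sections, when $f$ is of Harvey--Lawson
type.
\end{rem}

\end{document}
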